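# The sharp ample slope on the complete moduli of semiabelic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev's proper moduli space $\overline{AP}_{g,d}$ of stable semiabelic pairs $(P,\Theta)$ carries the Hodge class $\lambda$ and the class $\kappa=\pi_*\Theta^{g+1}$. I determine exactly which combinations of the two are ample. For $(g,d)\neq(1,1)$, the class $a\lambda+b\kappa$ is ample if and only if $b>0$ and $a>\frac12(g+1)!\,d^2\,b$. This holds over $\mathbb Z$ and in each characteristic, for the whole space and not only its main component. On the second Voronoi compactification of $A_g$, $g\geq2$, it says that $a\lambda-bD^\sharp$ is ample if and only if $a>12b>0$, for an explicit boundary divisor $D^\sharp$.

**Contents**

Introduction

1. Overview
2. Euclidean lattices
3. Theta functions over a function field
4. Families over a curve
5. Ampleness
6. The second Voronoi compactification
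7. Further questions

## Introduction

The main theorem of [Ale02] says that stable semiabelic pairs of the numerical type of a polarized abelian variety have a coarse moduli space $\overline{AP}_{g,d}$, which is a proper algebraic space over $\mathbb Z$. For $d=1$ the normalization of its main component is the second Voronoi compactification. Alexeev shows that the latter is projective, by Tai's criterion, which gives no numerical bound. In this paper I prove for $\overline{AP}_{g,d}$ the analog of the Cornalba–Harris theorem that $a\lambda-\delta$ is ample on $\overline M_g$ exactly when $a>11$ [CH].

In characteristic zero, the general theory of stable pairs [KP], [PX] shows that $\kappa+c\lambda$ is ample for large $c$. For $d=1$ the pairs are semi-log canonical [Te], and that theory gives ampleness for $c\geq(g+1)!$. The true threshold is half of this value. It is the same in every characteristic, and it is attained by a varying elliptic curve times a fixed abelian variety. The proof below does not assume projectivity, and it allows inseparable polarizations.

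On the second Voronoi compactification, the slope $12$ was found by Hulek [Hu] for $g\le3$ and by Hulek and Sankaran [HS] for $g=4$. These authors determine the whole nef cone. Shepherd-Barron [SB] found the same slope on the perfect cone compactification for all $g$. I obtain it on the second Voronoi compactification for all $g$, with the boundary weighted by the support function of Alexeev's periodic secondary polytope.

The main step is a lower bound for $\Theta^{g+1}$ in a family over a curve. Fourier expansion reduces it to an inequality for Euclidean lattices, which I prove by the averaging device known in coding theory as dithering (see [ZF]). The error terms are second moments of Voronoi cells. For principal polarizations, their sum is bounded by the height. This bound is due to de Jong and Shokrieh [dJS] and rests on Moret-Bailly's key formula [MB]; see [BBHJ] for the key formula at the boundary over $\mathbb Z$. I include a short proof, valid in any characteristic, and extend the bound sharply to all polarizations. The extension uses heights of inseparable isogenies in the manner of Rössler [Rö] and Yuan [Yu]. The last step is the Nakai–Moishezon criterion, as in Kollár's method [Kol].

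## 1. Overview

### 1.1. Fundamental definitions

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$.

**Definition 1.1.1** ([Ale02, 1.1.5, 1.1.9]). A *stable semiabelic pair* over $k$ consists of the following.

- A connected seminormal projective variety $P$.
- An action on $P$ of a semiabelian variety $G$ of the same dimension $g$, with finitely many orbits, all stabilizers being tori.
- An effective ample Cartier divisor $\Theta$ containing no orbit.

I assume that $P$ has pure dimension, as it does in all the moduli spaces of [Ale02]. The *volume* of the pair is $\operatorname{vol}=\Theta^g$.

**Definition 1.1.2.** For a family $\pi:P\to S$ of pairs put $L=\mathcal O(\Theta)$, with its canonical section $\theta$. Define

$$\lambda=\det 0^*\Omega^1_{G/S},\qquad \kappa=\bigotimes_{j=0}^{g+1}(\det R\pi_*L^j)^{(-1)^{g+1-j}\binom{g+1}{j}}.$$

Thus $\kappa$ is the leading term of the Knudsen–Mumford expansion [KM]. If $S$ is a complete curve, then $\deg\kappa=\Theta^{g+1}$.

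**Definition 1.1.3.** The restriction of $L$ to a closed orbit defines a polarization $\phi:A\to A^t$ of the abelian part $A$ of $G$. It does not depend on the orbit [Ale02, 5.3]. The *exponent* of the pair is the least positive integer $e$ that kills $\ker\phi$.

The exponent divides $\sqrt{\deg\phi}$. Indeed, the determinant of the Fourier–Mukai transform gives a homomorphism $\psi$ with $\psi\phi=\sqrt{\deg\phi}$ [Muk, 3.11].

**1.1.4.** By [Ale02, 5.10.1], the stack $\overline{\mathcal{AP}}_{g,d}$ is proper over $\mathbb Z$ with finite stabilizers. Its pairs have volume $g!\,d$, and $\sqrt{\deg\phi}$ divides $d$. Hence $e\le d$.

For a type $\mathbf d=(d_1|\cdots|d_g)$ with $\prod d_i=d$, let $\overline{AP}_{\mathbf d}\subset\overline{AP}_{g,d}$ be the closure of the locus of abelic pairs of type $\mathbf d$ in characteristic zero. Its pairs have $e\le d_g$. Indeed, in a degeneration the homomorphism $d_g\phi^{-1}$ extends to the semiabelian models, and hence to the abelian parts of their special fibers.

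On a proper stack with finite stabilizers, a power of any line bundle descends to the coarse space: take norms of local generators in a finite flat presentation. So $\lambda$ and $\kappa$ are $\mathbb Q$-line bundles on the coarse spaces.

**Definition 1.1.5.** Let $q$ be a positive semidefinite quadratic form on $\mathbb R^g$ with rational radical. Let $q^{PL}$ be the largest convex function that is $\le q$ on $\mathbb Z^g$. Put

$$\varepsilon(q)=\int_{\mathbb R^g/\mathbb Z^g}(q^{PL}-q),\qquad D^\sharp=\sum_r6\,\varepsilon(q_r)\,D_r .$$

The sum is over the $\mathrm{GL}_g(\mathbb Z)$-orbits of rays $r$ of the second Voronoi fan. Here $q_r$ is the primitive integral symmetric matrix on $r$, and $D_r$ is the corresponding boundary divisor of the stack. Since $\varepsilon(x_1^2)=1/6$, the divisor of rank one degenerations has coefficient $1$.

### 1.2. Main results

**A. The moduli of semiabelic pairs.**

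**Theorem 1.2.1** (5.2.2). *Let $(g,d)\ne(1,1)$ and $a,b,c\in\mathbb Q$. The following hold over $\mathbb Z$ and over every algebraically closed field.*

1. *The class $a\lambda+b\kappa$ is ample on $\overline{AP}_{g,d}$ if and only if*
$$b>0\quad\text{and}\quad a>\tfrac12(g+1)!\,d^2\,b .$$
*It is nef if and only if the corresponding weak inequalities hold.*
2. *The class $\Theta+c\,\pi^*\lambda$ is nef on the universal family if and only if $c\geq d$.*
3. *The same statements hold on $\overline{AP}_{\mathbf d}$, with $d^2$ replaced by $d\,d_g$ in part 1, and $d$ replaced by $d_g$ in part 2.*

In particular, $\overline{AP}_{g,d}$ is a projective scheme over $\mathbb Z$. In the excluded case $\kappa\equiv-\lambda$.

**B. The second Voronoi compactification.**

**Theorem 1.2.2** (6.1.1). *Let $g\geq2$. On $\overline A_g^{Vor}$, over $\mathbb Z$ or any algebraically closed field, $a\lambda-bD^\sharp$ is ample if and only if $a>12b>0$. It is nef if and only if $a\geq12b\geq0$.*

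**C. Pairs of arbitrary type.** The sufficiency of these conditions does not depend on the numerical type.

**Theorem 1.2.3** (4.4.1, 4.4.2). *Let $(P,\Theta)$ be a family of stable semiabelic pairs over a smooth projective curve over $k$. Let $e$ be the exponent of its geometric generic fiber. Then:*

1. $\deg\kappa\geq-\frac e2(g+1)\operatorname{vol}\cdot\deg\lambda$;
2. *$\Theta+e\,\pi^*\lambda$ is nef.*

**Theorem 1.2.4** (5.2.1). *Let $\mathfrak M$ be a proper algebraic stack with finite stabilizers over $\mathbb Z$ or a field. Suppose it carries a family of stable semiabelic pairs of dimension $g$, of fixed volume and of exponents at most $e$. Suppose each pair occurs at only finitely many geometric points. Then $\kappa+c\lambda$ is ample on the coarse space for every $c>\frac e2(g+1)\operatorname{vol}$.*

## 2. Euclidean lattices

**Setup 2.1.1.** Let $Y$ be a lattice of full rank in a Euclidean space $V$, with Voronoi cell $\mathcal V$ and covering radius $R$. The symbol $\int$ denotes the mean over $V/Y$. Put

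$$\rho(u)=\tfrac12\operatorname{dist}(u,Y)^2,\qquad I(Y)=2\int\rho=\operatorname*{mean}_{y\in\mathcal V}|y|^2 .$$

A *tropical theta function* is a function of the form

$$\varphi(u)=\min_{x\in S}\{c(x)+\tfrac12|u-x|^2\},$$

where $S$ is a nonempty finite union of cosets of $Y$ and $c$ is $Y$-periodic. Its *transform* is

$$\varphi^*(x)=\max_{u\in V}\{\varphi(u)-\tfrac12|u-x|^2\}.$$

Both functions are periodic, and $\varphi^*(x)+\frac12|x|^2$ is convex.

**Proposition 2.1.2.** $\int\varphi^*\le\int\varphi+\frac12I(Y)$.

*Proof.* Choose a minimizing point $x(u)\in S$ measurably and $Y$-equivariantly, and put $b(u)=x(u)-u$. Then $b=-\nabla\varphi$ almost everywhere. Since $\varphi$ is periodic and Lipschitz, $\int b=0$.

Fix $x\in V$. For any $u\in V$ and $z\in S$,

$$\varphi(u)-\tfrac12|u-x|^2\le c(z)+\tfrac12|z-x|^2-(u-x,\,z-x).$$

Take $z=x(x+y)$ and average over $y\in\mathcal V$. The vector $z-x=b(x+y)+y$ has mean zero, because $\mathcal V$ is a centrally symmetric fundamental domain. So the term containing $u$ disappears.

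We also have $c(z)+\frac12|b(x+y)|^2=\varphi(x+y)$. Expanding $|z-x|^2$ gives

$$\varphi^*(x)\le\int\varphi+\tfrac12I(Y)+\operatorname*{mean}_{y\in\mathcal V}\,(b(x+y),y).$$

Now average over $x\in V/Y$. The last term vanishes because $\int b=0$. ∎

**Corollary 2.1.3.** $\varphi(u_0)\le\int\varphi+I(Y)$ *for every* $u_0\in V$.

*Proof.* After a translation, $u_0=0$. Let $u\in V$ and $z=x(u)$. For every $y\in Y$ we have $\varphi(0)=\varphi(y)\le c(z)+\frac12|y-z|^2$. So $\varphi(0)\le c(z)+\rho(z)$, and

$$\varphi(0)-\varphi(u)\le\rho(z)-\tfrac12|u-z|^2\le\rho^*(u).$$

By 2.1.2, $\int\rho^*\le I(Y)$. ∎

*Remark 2.1.4.* For $\varphi=\rho$, the corollary is Magazinov's inequality $R^2\le3I(Y)$ [Mag]. The number $2\int\rho^*$ is the Delaunay quantization error of [PW]. I claim no novelty for the case $\varphi=\rho$.

**Lemma 2.1.5.** *Let $S'$ be a coset of a lattice containing $\frac1nY$. The mean of $\varphi^*$ over $S'/Y$ differs from $\int\varphi^*$ by at most $R^2/2n^2$.*

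*Proof.* Let $F(x)$ be the mean of $\varphi^*$ over $(x+S')/Y$. Then $F$ is $\frac1nY$-periodic, $\int F=\int\varphi^*$, and $F+\frac12|x|^2$ is convex. At a maximum $x_0$ of $F$, convexity gives $F(x)\geq F(x_0)-\frac12|x-x_0|^2$. Every point lies within $R/n$ of a maximum. ∎

## 3. Theta functions over a function field

### 3.1. Uniformization

**Setup 3.1.1.** Let $C$ be a smooth projective curve over $k$, and $K=k(C)$. The letter $v$ denotes a closed point of $C$ and also its valuation.

I will freely replace $K$ by a finite extension $K'$. In doing so, valuations are extended without rescaling, a place $w|v$ has weight $[K'_w:K_v]/[K':K]$, and degrees are divided by $[K':K]$. None of the numbers below then changes.

Let $(A,\phi)$ be a polarized abelian variety over $K$ with semiabelian model $\mathcal A/C$. Its *height* is $h(A)=\deg\lambda(\mathcal A)\geq0$.

**3.1.2.** A line bundle $N$ on $A$, rigidified at the origin, has a canonical metric at each $v$. Write $v(s(z))$ for minus the logarithm of the norm of a section $s$ at $z\in A(\overline K_v)$.

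These metrics are compatible with tensor products and homomorphisms. Their pullback by a translation $t_a$ is the canonical metric of $t_a^*N$, multiplied by the norm of its rigidification in the fiber $N|_a$. If $z$ is torsion and $s(z)\neq0$, then $\sum_vv(s(z))=0$, since this sum is the Néron–Tate height.

**3.1.3.** I use the following standard consequences of Raynaud's uniformization; see [FC, Ch. II–III], [BL], [FRSS].

**(U1)** For each $v$ there are a Euclidean space $V_v$, lattices $Y_v\subset X_v\subset V_v$, and a homomorphism
$$\operatorname{trop}:A(\overline K_v)\to V_v/Y_v .$$
The dimension of $V_v$ is the toric rank of $\mathcal A_v$. The kernel of $\operatorname{trop}$ consists of the integral points of $\mathcal A$, and $A[m]$ maps onto $\frac1mY_v/Y_v$ for $p\nmid m$. The inner product is the monodromy pairing of $\phi$ and is linear in $\phi$. If $\phi$ is principal, then $X_v=Y_v$. An isogeny $f:A'\to A$ induces an inclusion $Y'_v\subset Y_v$, isometric for $f^*\phi$ and $\phi$.

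**(U2)** Let $N$ be rigidified, with polarization $n\phi$. There are a coset $X_N$ of $\frac1nX_v$ and a Fourier decomposition
$$H^0(A_{K_v},N)=\bigoplus_{x\in X_N/Y_v}H_x$$
into spaces of equal dimension. Each $H_x$ has a valuation $\nu_x$, which is a constant plus the valuation defined by a lattice. These data commute with finite extensions of $K_v$. For $s=\sum s_x\neq0$, the minimum of $v(s(z))$ over $\operatorname{trop}z=u$ is
$$\varphi_{s,v}(u)=\min_{x\in X_N}\{\nu_x(s_x)+\tfrac n2|u-x|^2\}.$$

**(U3)** Let $s,s'$ be nonzero sections of $N$, and $u=\operatorname{trop}z$. The order of $t_z^*(s/s')$ along the special fiber of $\mathcal A$ is $\varphi_{s,v}(u)-\varphi_{s',v}(u)$. The number $\varphi_{s,v}(0)$ is the order of $s$ along this fiber, as a section of the unique rigidified extension of $N$ to $\mathcal A$.

The last two statements express the fact that the supremum of a Laurent series on a fiber of $\operatorname{trop}$ is the norm of its largest term, and is attained at the generic point of the reduction.

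Put $I_v=I(Y_v)$, and let $R_v$ be the covering radius of $Y_v$. For almost all $v$, both $V_v$ and $\varphi_{s,v}$ are zero.

**Lemma 3.1.4.** $\sum_v\int\varphi_{s,v}\le0$.

*Proof.* Let $m$ be prime to $p$. Torsion points are dense, so there is a torsion point $z_0$ such that $s$ vanishes nowhere on $z_0+A[m]$. For each $z$ in this coset,

$$0=\sum_vv(s(z))\geq\sum_v\varphi_{s,v}(\operatorname{trop}z).$$

Averaging over $z$ gives at each place the mean of $\varphi_{s,v}$ over a coset of $\frac1mY_v/Y_v$. As $m\to\infty$ this tends to $\int\varphi_{s,v}$, uniformly in the coset. ∎

### 3.2. Slopes of spaces of sections

**Definition 3.2.1.** Let $W$ be a $K$-vector space of dimension $r$. Suppose each $W\otimes K_v$ has a valuation $w_v$ admitting an orthogonal basis, and that almost all $w_v$ are defined by one basis of $W$. The *slope* is

$$\mu(W,w)=\frac1r\sum_vw_v(s_1\wedge\dots\wedge s_r),$$

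where $s_1,\dots,s_r$ is any basis of $W$.

The slope is monotone in $w$, as one sees by using a basis orthogonal for the smaller valuation. For a vector bundle on $C$, with the valuations given by its stalks, it is the usual slope.

Write $\mu(N)$ for the slope of $H^0(A,N)$ with the valuations

$$w_v^0(s)=\min_u\varphi_{s,v}(u)=\min_x\nu_x(s_x).$$

Fix a symmetric rigidified line bundle $M$ with polarization $\phi$.

**Lemma 3.2.2.** *If $m$ is prime to $p$, then $\mu(M^{m^2})=\mu(M)$.*

*Proof.* We have $M^{m^2}=[m]^*M$, and $A[m]$ acts on the sections of this bundle by isometries. Its order is a unit at every place, so the decomposition into eigenspaces is orthogonal at every place.

The eigenspaces are isometric to the spaces $H^0(A,M\otimes\alpha)$, with $\alpha\in A^t[m]$. Each $M\otimes\alpha$ is a translate of $M$ by a torsion point. By 3.1.2 it has slope $\mu(M)$. ∎

**Definition 3.2.3.** For an ample $N$ and a nonzero $\xi\in H^0(A,N^m)$, put

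$$w_v^\xi(s)=\min_u\{\varphi_{s,v}(u)-\tfrac1m\varphi_{\xi,v}(u)\},\qquad s\in H^0(A_{K_v},N).$$

By (U3), this number depends only on the rational function $s^m/\xi$, and is unchanged by translations.

**Proposition 3.2.4.** *Let $n$ be a square prime to $p$. Suppose $N$ has polarization $n\phi$, and put $c_0=\frac12\sum_v R_v^2$.*

1. *If $N=M^n$ and $\varphi_v=\frac1{mn}\varphi_{\xi,v}$, then*
$$\Big|\mu(H^0(N),w^\xi)-\mu(M)+n\sum_v\int\varphi_v^*\Big|\le\frac{c_0}n .$$
2. *For any such $N$ and $\xi$,*
$$\mu(H^0(N),w^\xi)\geq\mu(M)-\frac n2\sum_vI_v-\frac{c_0}n .$$

*Proof.* 1. By (U2), $\varphi_v$ is a tropical theta function, and

$$w_v^\xi(s)=\min_x\{\nu_x(s_x)-n\varphi_v^*(x)\}.$$

So the Fourier decomposition is orthogonal for both $w^\xi_v$ and $w^0_v$. Its summands have equal dimension. Hence

$$\mu(H^0(N),w^\xi)=\mu(M^n)-n\sum_v\operatorname*{mean}_{x\in X_N/Y_v}\varphi_v^*(x).$$

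Apply 2.1.5 and 3.2.2.

2. After a finite extension and a translation, $N=M^n$. By 2.1.2 and 3.1.4, $\sum_v\int\varphi_v^*\le\frac12\sum_vI_v$. ∎

## 4. Families over a curve

### 4.1. Weight spaces

**Setup 4.1.1.** Let $(G,P,\Theta)$ be a family over $C$. After a base change, the toric part $T$ of $G_K$ is split, with character group $\Lambda$. It extends to a subtorus $T\times C\subset G$ [FC, I.2.9]. The quotient is the semiabelian model $\mathcal A$ of the abelian part $A$ of $G_K$, and $\deg\lambda=h(A)$.

We may also assume that the normalized components of the geometric generic fiber are defined over $K$, with $K$-points in their open orbits. Let $Q$ be one of them. Let $\mathcal Q$ be the normalization of the corresponding component of $P$.

The group $G$ acts on $\mathcal Q$. Since $\mathcal Q$ is normal, $L|_{\mathcal Q}$ has a $T$-linearization. By [Ale02, 5.2.4–5.2.7, 5.3], $Q$ is a toric bundle over $A$ associated with a lattice polytope $\delta\subset\Lambda_{\mathbb R}$ of full dimension, and

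$$H^0(Q,L^n)=\bigoplus_{\chi\in n\delta\cap\Lambda}H^0(A,N_{n,\chi}).$$

Here $N_{n,\chi}=N^n\otimes\mathcal O_\chi$, the bundle $N$ has polarization $\phi$, and $G_K=\operatorname{Spec}_A\bigoplus_\chi\mathcal O_\chi$.

The weight components $\xi_\chi$ of $\theta$ are global sections on $\mathcal Q$. They are nonzero at the vertices of $\delta$. Let $E_{n,\chi}$ be the summand of weight $\chi$ of the vector bundle $\pi_*(L^n|_{\mathcal Q})$.

**Lemma 4.1.2.** *Let $\xi\in H^0(\mathcal Q,L^{mn})$ be nonzero of weight $m\chi$. Then*

$$\mu(E_{n,\chi})\geq\mu(H^0(A,N_{n,\chi}),w^\xi).$$

*Equality holds if $T=1$, $m=1$ and $\xi=\theta^n$.*

*Proof.* Let $D$ be a component of the fiber $\mathcal Q_v$. The fibers of $P$ are reduced. So at the generic point of $D$, the map $\mathcal Q\to P$ is a local isomorphism and $\pi$ is smooth. In particular, $D$ has multiplicity one. As $\mathcal Q$ is normal, the valuation defined by the stalk of $E_{n,\chi}$ is

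$$w'_v(s)=\min_D\operatorname{ord}_D(s).$$

Choose a section $\sigma$ over $\widehat{\mathcal O}_v$ through the open orbit of $D$. The orbit map $\gamma\mapsto\gamma\sigma$ takes the generic point of $G_v$ to that of $D$. Hence $\operatorname{ord}_D$ can be computed on $G$.

The function $s^m/\xi$ is $T$-invariant, so it comes from $A$. Let $z\in A(K_v)$ be the image of $\sigma$, and $u=\operatorname{trop}z$. By (U3),

$$m\operatorname{ord}_D(s)-\operatorname{ord}_D(\xi)=m\varphi_{s,v}(u)-\varphi_{\xi,v}(u).$$

Since $\operatorname{ord}_D\xi\geq0$, this gives $w'_v\geq w_v^\xi$.

Now let $T=1$ and $\xi=\theta^n$, and suppose $w'_v(s)\geq0$. Any $z\in A(\overline K_v)$ extends to an integral point of $P$. The orbit of its reduction is not contained in $\Theta$. So $t_z^*(s/\theta^n)$ is regular at the generic point of the special fiber of $\mathcal A$. By (U3) and the density of the image of $\operatorname{trop}$, we get $w^\xi_v(s)\geq0$. Rescaling $s$ shows that $w_v^\xi\geq w'_v$. ∎

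### 4.2. The case of an abelian generic fiber

Suppose $T=1$. After a base change, choose the origin of $P_K\simeq A$ so that $L_K\simeq M$ is symmetric. Put $d=h^0(M)$ and $\varphi_v=\varphi_{\theta,v}$.

**Proposition 4.2.1.** *One has*

$$\frac{\Theta^{g+1}}{(g+1)!\,d}=-\sum_v\int\varphi_v^*,\qquad \mu(M)=-\frac{h(A)}2 .$$

*Proof.* The total space $P$ is normal, since its fibers are reduced and its generic fiber is smooth. The union of the open orbits has complement of codimension at least two. On this union the action identifies the relative tangent bundle with $\pi^*\operatorname{Lie}G$. Hence $K_{P/C}\sim\pi^*\lambda$.

The first two terms of the Riemann–Roch formula on the normal variety $P$ give

$$\deg\pi_*L^n=\frac{\Theta^{g+1}}{(g+1)!}\,n^{g+1}-\frac{d\,h(A)}2\,n^g+O(n^{g-1}).$$

The rank of $\pi_*L^n$ is $dn^g$. On the other hand, for squares $n$ prime to $p$, 4.1.2 and 3.2.4(1) give

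$$\mu(\pi_*L^n)=-n\sum_v\int\varphi_v^*+\mu(M)+O(1/n).$$

Compare the linear terms and the constant terms. ∎

The second equality is Moret-Bailly's key formula. The next statement is the inequality of de Jong and Shokrieh.

**Corollary 4.2.2.** *If $\phi$ is principal, then $\sum_vI_v\le h(A)$.*

*Proof.* By properness of $\overline{\mathcal{AP}}_{g,1}$, after a base change $(A,M)$ comes from a family over $C$. By (U2), $\varphi_v$ is a constant $\nu_v$ plus a translate of the function $\rho_v$ of the lattice $Y_v$. Here

$$\sum_v\nu_v=\mu(M)=-\tfrac12h(A).$$

Lemma 3.1.4 says that $\sum_v(\nu_v+\frac12I_v)\le0$. ∎

### 4.3. Arbitrary polarizations

I use three facts about heights.

**(H1)** $h(B^t)=h(B)$ for every abelian variety $B$ [MB, IX.2.4]; see also [Su].

**(H2)** If $B\to B'$ is a separable isogeny, then $h(B')\le h(B)$, because the pullback of differentials is injective.

**(H3)** Let $p>0$, and let $H\subset B$ be a subgroup of height one. Let $W$ be the saturation of $\operatorname{Lie}H$ in $\operatorname{Lie}\mathcal B$. Then

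$$h(B/H)=h(B)-(p-1)\deg W .$$

Indeed, $W$ is the Lie algebra of a finite flat subgroup $\mathcal H\subset\mathcal B$ of height one. With $F$ the Frobenius of $C$, there is the usual exact sequence

$$0\to W\to\operatorname{Lie}\mathcal B\to\operatorname{Lie}(\mathcal B/\mathcal H)\to F^*W\to0 .$$

**Lemma 4.3.1.** *Let $(B,\psi)$ be a polarized abelian variety over $\overline K$, and let $\eta>0$. There are a principally polarized $(B',\psi')$ and an isogeny $f:B\to B'$ such that $f^*\psi'=\psi$ and $h(B')\le h(B)+\eta$.*

*Proof.* A polarization descends along the quotient by any subgroup of prime order of its kernel [Mum, §23]. Suppose $Z=\ker\psi$ is nontrivial. By induction on the degree, it suffices to find $H\subset Z$ of prime order with $h(B/H)\le h(B)+\eta$.

If $Z(\overline K)\neq0$, take $H$ étale and use (H2).

Otherwise $p>0$ and $Z$ is infinitesimal. Since $Z$ is self-dual, the $p$-operation on $\operatorname{Lie}Z$ is nilpotent. Let $Z_i$ be the kernel of the $i$-th iterated Frobenius of $Z$, and put $B_i=B/Z_i$. We obtain a chain of isogenies of height one

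$$B=B_0\to B_1\to\dots\to B_r=B^t .$$

Let $W_i\neq0$ be the saturation of $\operatorname{Lie}(Z/Z_i)$ in $\operatorname{Lie}\mathcal B_i$, for $i<r$. By (H1) and (H3), $\sum\deg W_i=0$. Choose $i$ with $\deg W_i\geq0$.

The iterated Frobenius of $B$ factors through a map $B_i\to B^{(p^i)}$, which embeds $Z/Z_i$ into $Z^{(p^i)}$. On the semiabelian models it therefore gives an injection $W_i\to F^{i*}W_0$.

By Riemann–Roch, a nonzero vector bundle of nonnegative degree has an invertible subsheaf of degree at least $-g(C)$. Apply this to $F^{j*}W_i$. Over $K^{1/p^{i+j}}$ we get a line subbundle $\ell\subset W_0$ of normalized degree at least $-g(C)/p^{i+j}$.

The $p$-operation is a linear map $F^*\ell\to W_0$. If it is nonzero, replace $\ell$ by the saturation of its image, which has degree at least $p\deg\ell$. After at most $\dim B$ steps, the $p$-operation vanishes on $\ell$. Then $\ell$ is the Lie algebra of a subgroup $H\simeq\alpha_p$ of $Z$. By (H3),

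$$h(B/H)\le h(B)+(p-1)\,p^{\dim B-i-j}g(C).$$

Take $j$ large. ∎

**Proposition 4.3.2.** *If $e$ kills $\ker\phi$, then $\sum_vI_v\le e\,h(A)$.*

*Proof.* The homomorphism $\psi=e\phi^{-1}:A^t\to A$ is a polarization of $A^t$. Apply 4.3.1 to it, and put $f'=f^t\psi':B'\to A$. The identity $f^t\psi'f=e\phi^{-1}$ gives $f'^*\phi=e\psi'$.

By (U1), $Y_v$ contains the lattice $Y'_v$ of $(B',\psi')$ with its inner product multiplied by $e$. The distance to a sublattice is at least the distance to the lattice, so $I_v\le eI(Y'_v)$. By 4.2.2 and (H1),

$$\sum_vI_v\le e\,h(B')\le e\,(h(A)+\eta).$$

Let $\eta\to0$. ∎

### 4.4. The slope inequalities

**4.4.1.** *Proof of Theorem 1.2.3(1).* Let $n$ be a square prime to $p$, and let $\chi\in n\delta\cap\Lambda$. Write

$$(n,\chi)=\sum c_i(1,\chi_i),$$

where the $\chi_i$ are vertices of $\delta$ and the $c_i\ge0$ are rational. Choose $m$ so that all $mc_i$ are integers. Then $\xi=\prod\xi_{\chi_i}^{mc_i}$ is a nonzero section of $L^{mn}$ on $\mathcal Q$ of weight $m\chi$.

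By 4.1.2, 3.2.4(2) and 4.3.2,

$$\mu(E_{n,\chi})\geq-\tfrac12\,n\,e\,h(A)+\mu(M)-c_0/n .$$

The right side does not depend on $\chi$, so it also bounds the slope of $\pi_*(L^n|_{\mathcal Q})$. By Riemann–Roch that slope equals

$$n\,\frac{(L|_{\mathcal Q})^{g+1}}{(g+1)(L|_Q)^g}+O(1).$$

Hence $(L|_{\mathcal Q})^{g+1}\geq-\frac e2(g+1)(L|_Q)^g\,h(A)$. Sum over the components $Q$. ∎

**4.4.2.** *Proof of Theorem 1.2.3(2).* The divisor $\Theta$ is positive on vertical curves. After a base change, it therefore suffices to show that $\deg\sigma^*L\geq-e\,h(A)$ for a section $\sigma$.

Pull $L$ and $\theta$ back along the orbit map $G\to P$, $\gamma\mapsto\gamma\sigma$. The pullback of $\theta$ is nonzero, because $\Theta$ contains no orbit. Choose a $T$-linearization for which its component $\xi$ of weight zero is nonzero.

The bundle descends to a line bundle $\mathcal N$ on $\mathcal A$ with $0^*\mathcal N=\sigma^*L$, and $\xi$ is a global section of $\mathcal N$. The polarization of $\mathcal N_K$ is $\phi$, by the description in 4.1.1 applied to the normalized closure of the orbit of $\sigma_K$.

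Rigidify $\mathcal N_K$ by a rational section of $0^*\mathcal N$, with divisor $\sum n_vv$. By (U3), the regularity of $\xi$ means that $\varphi_{\xi,v}(0)+n_v\geq0$ for all $v$. Now 2.1.3, 3.1.4 and 4.3.2 give

$$\deg\sigma^*L\geq-\sum_v\varphi_{\xi,v}(0)\geq-\sum_v\Big(\int\varphi_{\xi,v}+I_v\Big)\geq-e\,h(A).\qquad∎$$

## 5. Ampleness

I use two properties of the Hodge class; see [MB, IX.2.1, XI.4.5] and [FC, V.2]. They are applied to the quotient of $G$ by its generic toric part.

- On a normal projective base, $\lambda$ is semiample after a finite cover.
- If $\deg\lambda=0$ on a complete curve, then after a finite cover $G$ is an extension of a constant abelian scheme by a torus.

In particular, the toric rank is constant on any irreducible projective base on which $\lambda\equiv0$.

### 5.1. Families with trivial Hodge class

**Lemma 5.1.1.** *Consider a family over a normal projective variety $S/k$, with constant toric rank. After a finite étale cover, $L$ and $\kappa$ are semiample.*

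*Proof.* Fix a prime $\ell\neq p$. The groups $G[\ell^j]$ are finite étale over $S$. The sets

$$\{z\in P:\ G[\ell^j]\,z\subset\Theta\}$$

are closed and decrease with $j$. Their intersection is empty, because $\ell$-power torsion is dense in each fiber of $G$ and $\Theta$ contains no orbit. So one of them is empty, say for $\ell^j=m$. Pass to a cover that splits $G[m]$.

Let $t$ be a section of $G[m]$. By the theorem of the square [Ale02, 4.1.18],

$$(t^*L\otimes L^{-1})^m=\pi^*N$$

for some line bundle $N$ on $S$. Multiplying the translates of this equality by $0,t,\dots,(m-1)t$ shows that $\pi^*N^m$ is trivial. Thus the divisors $t^*\Theta$ are $\mathbb Q$-linearly equivalent to $\Theta$. They have no common point, so $L$ is semiample.

Let $L^r$ be globally generated and let $s\in S$. Choose $g+1$ sections of $L^r$ with no common zero on $P_s$. Their Koszul complex is exact near $P_s$. The determinant of its direct image gives a section of $\kappa^{r^{g+1}}$ that does not vanish at $s$ [KM]. ∎

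**Proposition 5.1.2.** *If $\deg\lambda=\deg\kappa=0$ for a family over $C$, then all but finitely many closed fibers are isomorphic.*

*Proof.* After a base change, $G$ is an extension of $A_0\times C$ by $T$, and $L$ is semiample by 5.1.1.

*Step 1. The normalization of the generic fiber is defined over $k$.* Each $(L|_{\mathcal Q})^{g+1}$ is nonnegative, and their sum is zero. So the morphism from $\mathcal Q$ given by a power of $L$ has fibers of positive dimension. These fibers contain no vertical curves. After another base change, $\mathcal Q$ therefore has a section $\sigma$, generically in the open orbit, with $\deg\sigma^*L=0$.

As in 4.4.2, the pullback of $L$ along the orbit map of $\sigma$ descends to a line bundle $\mathcal N$ on $A_0\times C$. Write $G=\operatorname{Spec}\bigoplus\mathcal O_\chi$, with each $\mathcal O_\chi$ rigidified along $0\times C$. Then $\xi_\chi$ is a section of $\mathcal N\otimes\mathcal O_\chi$.

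This bundle has degree zero on $0\times C$, and so on every curve $a\times C$. If $\xi_\chi\neq0$, its divisor misses a general such curve. Hence the divisor is pulled back from $A_0$.

It follows that $\mathcal O_{\chi-\chi'}$ is pulled back from $A_0$ for any two vertices $\chi,\chi'$ of $\delta$. These differences span a subgroup of finite index in $\Lambda$. So all the classifying maps $C\to A_0^t$ of the bundles $\mathcal O_\chi$ are constant, and $G=G_0\times C$.

Now $\mathcal N$ and all the $\xi_\chi$ are pulled back from $A_0$. By the description in 4.1.1, $Q$ is defined over $k$, together with its $G$-action and its divisor.

*Step 2. The gluing is defined over $k$.* Let $f:\widetilde P\to P_{\overline K}$ be the normalization. The stabilizers on both sides are tori, and $f$ is finite. So $f$ maps each orbit isomorphically onto an orbit. Therefore

$$\Gamma=(\widetilde P\times_{P_{\overline K}}\widetilde P)_{\rm red}$$

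is the union of the graphs of finitely many equivariant isomorphisms $O\to O'$ between orbits. Each of them respects $f^*\Theta$.

I claim that only finitely many equivariant isomorphisms $O\to O'$ respect $f^*\Theta$. Two of them differ by an element of the group $G/\operatorname{Stab}O$ that preserves the divisor on $O$. Since $\Theta$ contains no orbit, this element also preserves the divisor on the normalized closure of $O$.

Let $H$ be the reduced identity component of the group of such elements. It preserves an ample divisor on a closed orbit, so its image in the abelian part is trivial. Thus $H$ is a torus. It preserves the line spanned by $\theta$, so all vertices of the polytope of $O$ restrict to the same character of $H$. This polytope has full dimension for the toric part of $G/\operatorname{Stab}O$. Hence $H=1$, which proves the claim.

By Step 1, the isomorphisms respecting $f^*\Theta$ form a closed subset, defined over $k$, of a variety over $k$. This subset is finite, so each of its points is defined over $k$. Hence $\Gamma$ is defined over $k$.

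Finally, $P_{\overline K}$ is seminormal and $f$ induces isomorphisms of residue fields. So $H^0(P_{\overline K},n\Theta)$ consists of those rational functions in $H^0(\widetilde P,nf^*\Theta)$ whose two pullbacks to $\Gamma$ agree. Thus $(G,\widetilde P,f^*\Theta,\Gamma)$ determines the pair. These data are constant, and spreading them out over an open subset of $C$ proves the proposition. ∎

### 5.2. The ample classes

**5.2.1.** *Proof of Theorem 1.2.4.* A line bundle on a proper algebraic space is relatively ample if it is ample on every geometric fiber. So we may work over $k$. Put

$$H=\kappa+\tfrac e2(g+1)\operatorname{vol}\cdot\lambda .$$

It is nef by Theorem 1.2.3(1). We must show that $H+t\lambda$ is ample for $t>0$. By the Nakai–Moishezon criterion for algebraic spaces [Kol, 3.11], it suffices to check that its top intersection number on every irreducible closed subspace is positive.

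By [EHKV, 2.7] and Chow's lemma, such a subspace is the image of a normal projective variety $S$, generically finite over it and mapping to $\mathfrak M$. We may assume that $\lambda$ is semiample on $S$. Let $n=\dim S$, and let $s$ be the dimension of the image of the morphism defined by $\lambda$. Since $H$ and $\lambda$ are nef,

$$(H+t\lambda)^n\geq t^s\,\lambda^sH^{n-s}.$$

The cycle $\lambda^s$ is numerically a positive combination of the components of a general fiber of that morphism. Let $S'$ be the normalization of one such component. It is generically finite over its image in the coarse space. On $S'$ we have $\lambda\equiv0$ and $H\equiv\kappa$.

By 5.1.1, $\kappa$ is semiample on a finite cover of $S'$. Suppose that $\kappa^{n-s}\cdot S'=0$. Then a curve with $\deg\kappa=\deg\lambda=0$ passes through a general point of $S'$. It is not contracted in the coarse space. This contradicts 5.1.2, since each pair occurs only finitely often. Hence $\lambda^sH^{n-s}>0$. ∎

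**5.2.2.** *Proof of Theorem 1.2.1.* The conditions are sufficient by 1.1.4 and Theorems 1.2.3 and 1.2.4. For necessity I give two test curves in $\overline{AP}_{\mathbf d}\otimes k$. The type $\mathbf d=(1,\dots,1,d)$ then settles the case of $\overline{AP}_{g,d}$.

Let $\mathcal E\to C$ be a nonisotrivial family of stable one-pointed curves of genus one, and put $h=\deg\lambda>0$. Its zero section $o$ has $o^2=-h$. Let $B$ be a product of $g-1$ fixed elliptic curves, with the divisor $\Theta_B=\sum_{i<g}d_i\,\mathrm{pr}_i^*[0]$. Put

$$P=\mathcal E\times B,\qquad\Theta=d_g\,(o\times B)+\mathcal E\times\Theta_B .$$

This is a family in $\overline{AP}_{\mathbf d}$, since elliptic curves lift to characteristic zero. We have

$$\deg\kappa=\binom{g+1}2(-d_g^2h)\,(g-1)!\,\frac d{d_g}=-\tfrac12(g+1)!\,d\,d_g\,h .$$

Also $\Theta\cdot(o\times\{0\})=-d_gh$. This gives the conditions on $a$ and on $c$.

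For the condition on $b$, it suffices to find a noncontracted curve with $\deg\lambda=0$. On such a curve $\deg\kappa>0$, by Theorem 1.2.4. If $d>1$, fix a product of elliptic curves and move the divisor in a pencil. If $d=1$ and $g\geq2$, take a curve in $\overline A_g^{Vor}$ contracted by the map to the Satake compactification. ∎

## 6. The second Voronoi compactification

The space $\overline A_g^{Vor}$ is the normalization of the main component of $\overline{AP}_{g,1}$; see [Ale02, 5.11.6], in the form stated in [Ale06, §5].

On a cone of the second Voronoi fan, $q^{PL}$ is the piecewise linear interpolation of $q$ on one fixed Delaunay triangulation. So $\varepsilon$ is linear on each cone, and $D^\sharp$ is $\mathbb Q$-Cartier. Up to a constant factor, $\varepsilon$ is the support function of the polytope of [Ale02, 5.12.7].

**6.1.1.** *Proof of Theorem 1.2.2.* I claim that on $\overline A_g^{Vor}\otimes k$,

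$$\kappa\equiv\frac{(g+1)!}{12}\,(6\lambda-D^\sharp).\tag{1}$$

This variety is projective. By the Hodge index theorem, it suffices to compare degrees on complete intersection curves, which may be chosen to meet $A_g$.

Consider such a curve, and make a base change so that it carries a family. Let $q_v$ be the monodromy form at $v$. It is the pullback of the form $|y|^2$ under a surjection $\mathbb Z^g\to Y_v$. By the construction of the toroidal charts [FC, IV.5.7],

$$\deg D^\sharp=6\sum_v\varepsilon(q_v).$$

For the lattice $Y_v$ we have

$$2\rho_v^*(x)+|x|^2=\max_u\min_{y\in Y_v}\{|y|^2-2(u,y-x)\}.$$

The right side is the lower convex envelope of $|y|^2$ on $Y_v$. Hence $\int\rho_v^*=\frac12\varepsilon(q_v)$.

As in 4.2.2, $\varphi_v$ is $\nu_v$ plus a translate of $\rho_v$, and $\sum\nu_v=-\frac12\deg\lambda$. Proposition 4.2.1 now gives

$$\frac{\deg\kappa}{(g+1)!}=\frac12\deg\lambda-\frac12\sum_v\varepsilon(q_v).$$

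This proves (1). It follows that

$$\kappa+\tfrac12(g+1)!\,\lambda\equiv\tfrac1{12}(g+1)!\,(12\lambda-D^\sharp).$$

The map to $\overline{AP}_{g,1}$ is finite, and both test curves of 5.2.2 lie in its image. The theorem therefore follows from Theorem 1.2.1. ∎

*Example 6.1.2.* For $g=2,3$ the divisor $D^\sharp$ is the irreducible boundary $D$, and we recover Hulek's theorem.

For $g=4$ there is a second boundary divisor $E$, given by the root lattice $D_4$. Its Delaunay cells are crosspolytopes of circumradius $1$. On such a cell, centered at the origin, $q^{PL}-q=1-|x|^2$, and the mean of $|x|^2$ is $4/15$. So $D^\sharp=D+\frac{22}5E$.

By [HS], the class $a\lambda-D-\gamma E$ is nef exactly when $a\geq12$ and $4\le\gamma\le\frac92$. This agrees with Theorem 1.2.2.

## 7. Further questions

1. I have proved that the extremal class $\kappa+\frac12(g+1)!\,d^2\lambda$ is nef, but not that it is semiample. Is it? For $d=1$, does it define a contraction in which elliptic factors are replaced by cuspidal curves?
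2. For $d=1$, is every curve of degree zero for this class, after a base change, a product of elliptic curves with a constant pair?
3. The results above describe only the plane spanned by $\lambda$ and $\kappa$. What is the exact threshold for $\det\pi_*\mathcal O(n\Theta)+c\lambda$ when $n$ is fixed?
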